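\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\G{\Gamma}
\newcommand\D{\Delta}
\newcommand\rw{\hookrightarrow}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cR{\mathcal{R}}
\newcommand\FV{\mathrm{FV}}
\newcommand\Rig{\mathrm{Rig}}
\newcommand\ty{\mathrm{ty}}
\newcommand\fs[1]{\mathsf{#1}}
\newcommand\suc{\fs{s}}
\newcommand\Infer{\mathrm{infer}}
\newcommand\Chk{\mathrm{check}}

\title{An exact criterion for the type safety\\ of rewrite rules in dependent types}
\author{Claude}
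\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A user-defined rewriting rule is checked once, and it must still preserve typing after further symbols and rules have been declared. The known effective criteria for this property are only sufficient. For the $\lambda\Pi$-calculus modulo rewriting, we give a semi-decidable criterion that is necessary and sufficient: every rule that it rejects breaks typing in some extension of the theory that respects the user's declarations. We also study when this extension can be taken confluent and algebraic, and show that no exact criterion is decidable.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The $\lambda\Pi$-calculus modulo rewriting \cite{cd07} adds user-defined rules to the conversion relation of the dependently typed $\lambda$-calculus LF \cite{hhp93}. It is the language of the proof checker Dedukti \cite{dedukti}, and similar rules are available in Agda and Coq \cite{ctw21,rewster}. A rule $l\rw r$ should only be admitted if it preserves typing: whenever an instance of $l$ has some type, the corresponding instance of $r$ has that type too.

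Blanqui \cite{bla20} proved the following sufficient condition, for confluent systems whose left-hand sides (LHS) are algebraic. One collects equations that hold in all typable instances of $l$, simplifies them, and type-checks the right-hand side (RHS) modulo the result. When this check fails, nothing can be concluded. He gives a valid deduction that his simplification rules miss, and leaves open both the search for more general rules and the treatment of higher-order equations.

To ask for a converse, one must say in which calculi the rule has to be safe. A Dedukti theory is never closed, since later files may add rules. The relevant property is therefore preservation of typing in extensions of the current calculus, as Saillard observed \cite{sai15b}.

\begin{example}\label{ex-tail}
Let $N,R:\star$, $0:N$, $\suc:N\to N$ and $V:N\to\star$. With $\fs{cons}:R\to\Pi n:N,Vn\to V(\suc n)$ and $\fs{tail}:\Pi n:N,V(\suc n)\to Vn$, consider the rule
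$$\fs{tail}~X~(\fs{cons}~Z~Y~W)\rw W.$$
If it is the only rule, it preserves typing. Now add $V(\suc X)\rw R$, which preserves typing and keeps the system confluent. For $z:R$ and $w:V(\suc 0)$, the term $\fs{tail}~0~(\fs{cons}~z~(\suc 0)~w)$ gets the type $V0$, while its reduct $w$ does not. So the first rule is safe only under a promise about the future, for instance that $V$ and $\suc$ will never be defined. Dedukti users make such promises by declaring symbols constant or injective.
\end{example}

In this paper, we express these promises as Horn clauses, called guarantees, and saturate the constraints of the LHS under them. A rule is accepted if this gives a contradiction or makes the RHS well typed. We prove that a rule is accepted \emph{if and only if} it preserves typing in every extension satisfying the guarantees (Theorem~\ref{thm-main}). The LHS may be a fully applied higher-order pattern, and neither confluence nor termination is assumed. Blanqui's theorem is a special case of one direction. With an explicit set of guarantees, the criterion is also exact for the confluent extensions that leave the constants undefined (Theorem~\ref{thm-conf}).

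One would like the same result for the smaller class used in \cite{bla20}, the confluent calculi with algebraic LHS. We prove it for constructor systems with first-order constraints (Theorem~\ref{thm-fo}). In general it is false, for our criterion and for any other effective one, because preservation of typing in that class is $\Pi^1_1$-complete. Restricting the class to finite or normalizing calculi does not make the problem semi-decidable either (Theorem~\ref{thm-lim}).

\bigskip
{\bf Outline.} Section~\ref{sec-lp} fixes the calculus. Section~\ref{sec-sr} introduces patterns, guarantees and the classes of extensions that we consider. Section~\ref{sec-crit} defines the criterion, proves that it is exact, and establishes its limits. Earlier work is discussed in Section~\ref{sec-conclu}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$\lambda\Pi$-calculus modulo rewriting}\label{sec-lp}

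We use the calculus of \cite{bla20}, with rules in the format of Combinatory Reduction Systems \cite{kor93}.

\begin{definition}[Terms and rules]
The terms over a set $\cF$ of function symbols are given by
$$t,u::=s\mid x\mid f\mid \lambda x:t,u\mid t\,u\mid \Pi x:t,u$$
where $s\in\{\star,\Box\}$ is a sort, $x$ is a variable and $f\in\cF$. Terms are taken up to renaming of bound variables. A \emph{kind} is a term of the form $\Pi x_1:A_1,\ldots,\Pi x_n:A_n,\star$.

\emph{Meta-terms} may also contain expressions $X[t_1,\ldots,t_n]$, where $X$ is a \emph{rule variable} of arity $n$. We omit the brackets when $n=0$. A \emph{valuation} $\sigma$ gives $X$ a value $(x_1\ldots x_n).u$, where $u$ is a term in which $\vec x$ is bound. It acts on meta-terms by $X[\vec t\,]\sigma=u\{\vec x\mapsto\vec t\sigma\}$, avoiding capture. A \emph{rule} $l\rw r$ is a pair of meta-terms without free ordinary variables, such that all the rule variables of $r$ occur in $l$.
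\end{definition}

\begin{definition}[Calculus, extension]
A \emph{calculus} $\Lambda=(\cF,\Theta,\Sigma,\cR)$ consists of a set $\cF$ of symbols, a type $\Theta_f$ and a sort $\Sigma_f$ for each $f\in\cF$, and a set $\cR$ of rules. These sets may be infinite. We write $\rw$ for the closure by context of $\beta$-reduction and of the instances of $\cR$, and $\simeq$ for the equivalence that it generates. Typing is defined in Figure~\ref{fig-typ}. We require $\vdash\Theta_f:\Sigma_f$ for all $f$. An environment is \emph{valid} if some term is typable in it.

An \emph{extension} of $\Lambda$ is a calculus $\Lambda'$ obtained by adding symbols and rules. Its relations are written $\simeq'$ and $\vdash'$.
\end{definition}

\begin{figure}[ht]
\caption{Typing rules, where $x\notin\G$\label{fig-typ}}
\begin{gather*}
\text{(ax)}~\frac{}{\vdash\star:\Box}\qquad
\text{(fun)}~\frac{\vdash\Theta_f:\Sigma_f}{\vdash f:\Theta_f}\qquad
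\text{(var)}~\frac{\G\vdash A:s}{\G,x:A\vdash x:A}\\[2mm]
\text{(weak)}~\frac{\G\vdash t:T\quad\G\vdash A:s}{\G,x:A\vdash t:T}\qquad
\text{(prod)}~\frac{\G\vdash A:\star\quad\G,x:A\vdash B:s}{\G\vdash\Pi x:A,B:s}\\[2mm]
\text{(app)}~\frac{\G\vdash t:\Pi x:A,B\quad\G\vdash a:A}{\G\vdash t\,a:B\{x\mapsto a\}}\qquad
\text{(abs)}~\frac{\G,x:A\vdash b:B\quad\G\vdash\Pi x:A,B:s}{\G\vdash\lambda x:A,b:\Pi x:A,B}\\[2mm]
\text{(conv)}~\frac{\G\vdash t:T\quad\G\vdash U:s\quad T\simeq U}{\G\vdash t:U}
\end{gather*}
\end{figure}

For an environment $\D$, we write $\Pi\D,B$ and $\lambda\D,b$ for the iterated product and abstraction. The following standard facts do not depend on $\cR$ \cite{bla01,bla20}.

\begin{lemma}\label{lem-basic}
\begin{enumerate}[(a)]\itemsep=0mm
\item Typing is preserved by weakening to a valid environment, by well-typed substitution, and by replacing a type of the environment by a convertible one that has a sort.
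\item Subterms of typable terms are typable, and $\Box$ is not typable.
\item If $\G\vdash t:T$, then the free variables of $t$ and $T$ are declared in $\G$. Moreover, either $\G\vdash T:s$ for some $s$, or $T=\Box$ and $t$ is a kind.
\item (Inversion) Every type of a sort, variable or symbol is convertible to its declared type. If $\G\vdash\Pi x:A,B:T$, then $\G\vdash A:\star$ and $\G,x:A\vdash B:s$ with $T\simeq s$. If $\G\vdash t\,a:T$ or $\G\vdash\lambda x:A,b:T$, then the premises of (app) or (abs) hold in $\G$ for a conclusion whose type is convertible to $T$.
\end{enumerate}
\end{lemma}

From now on, we fix a calculus $\Lambda=(\cF,\Theta,\Sigma,\cR)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Subject-reduction in extensions}\label{sec-sr}

A rule $l\rw r$ over $\cF$, which may or may not belong to $\cR$, \emph{preserves typing} in an extension $\Lambda'$ if $\G\vdash' l\sigma:A$ implies $\G\vdash' r\sigma:A$, for all $\G$, $\sigma$ and $A$ in $\Lambda'$. We check this property for the following LHS, which are Miller patterns \cite{mil91} whose rule variables are applied to all the bound variables in scope.

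\begin{definition}[Pattern]\label{def-pat}
The \emph{argument patterns} over a list $\vec y$ of distinct variables are:
\begin{itemize}\itemsep=0mm
\item $X[\vec y]$;
\item $\lambda x:Y[\vec y],p$, where $p$ is an argument pattern over $\vec y,x$;
\item $h\,p_1\ldots p_n$, where $h$ is a symbol or a variable of $\vec y$, and the $p_i$ are argument patterns over $\vec y$. If $h$ is a symbol whose type is a kind with $m$ products, we require $n\le m$.
\end{itemize}
A \emph{pattern} is an argument pattern $f\,p_1\ldots p_n$ over the empty list, in which every rule variable that occurs inside an abstraction has only one occurrence.

A pattern is \emph{algebraic} if it has no abstraction, no symbol has more arguments than its type has leading products, and all the symbols except the head have sort $\star$.
\end{definition}

Algebraic patterns are the LHS considered in \cite{bla20}.

\begin{definition}[Guarantee]
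A \emph{guarantee} is a clause $J_1,\ldots,J_n\Rightarrow J$ built from meta-terms over $\cF$. Each $J_i$ has the form $t\simeq u$ or $\vdash t:A$, and $J$ has the form $t\simeq u$ or is $\bot$. An instance is obtained by renaming variables injectively, applying a valuation, and putting the same environment in front of every $\vdash$. An extension \emph{satisfies} a guarantee if, in every instance whose premises hold, the conclusion holds. The conclusion $\bot$ never holds.
\end{definition}

Two families of guarantees play a special role, product compatibility and sort compatibility:
\begin{align*}
\text{(PC)}\quad&\vdash\Pi x:A,B[x]:s,\quad\vdash\Pi x:A',B'[x]:s',\quad\Pi x:A,B[x]\simeq\Pi x:A',B'[x]\\
&\qquad\Rightarrow\quad A\simeq A'\text{ and }B[x]\simeq B'[x],\\
\text{(SC)}\quad&\vdash A:\star,\quad\vdash K:\Box,\quad A\simeq K\quad\Rightarrow\quad\bot.
\end{align*}
Declarations of injectivity are guarantees as well. For instance, the $I$-injectivity of $f$ \cite{bla20} consists of the clauses $f\vec X\simeq f\vec Y,~(X_j\simeq Y_j)_{j\notin I}\Rightarrow X_i\simeq Y_i$ for $i\in I$.

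The next lemma is well known \cite{bfg97,sai15a}.

\begin{lemma}\label{lem-pc}
In a calculus satisfying (PC), any two types of a term in a given environment are convertible, and $\beta$-reduction preserves typing.
\end{lemma}

\begin{proof}
Both claims are proved by induction on the term, using inversion. For the first one, (PC) compares the codomains in the case of an application. For the second one, the main case is $\G\vdash(\lambda x:A,b)\,a:T$. Inversion gives $\G,x:A\vdash b:B$ and $\G\vdash a:A'$, two typable products $\Pi x:A,B\simeq\Pi x:A',B'$, and $T\simeq B'\{x\mapsto a\}$. By (PC), $a$ has type $A$ and $B\simeq B'$. We conclude by substitution and conversion.
\end{proof}

In practice, (PC) is obtained from confluence. We fix a set $\cC\subseteq\cF$ of \emph{constants}, which are the symbols that must remain undefined.

\begin{definition}[Regular and standard calculi]
A term or meta-term is \emph{flexible} if it has the form $f\,\vec t$ with $f$ a symbol not in $\cC$, or the form $(\lambda x:A,b)\,a\,\vec t$. The other terms are \emph{rigid}. A rigid term has a \emph{shape} and \emph{components}:
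$$\begin{array}{lll}
\text{term}&\text{shape}&\text{components}\\\hline
\lambda x:A,b&\lambda&A,b\\
(\Pi x:A,B)\,t_1\ldots t_n&(\Pi,n)&A,B,t_1,\ldots,t_n\\
h\,t_1\ldots t_n\quad(h\text{ a sort, variable or constant})&(h,n)&t_1,\ldots,t_n
\end{array}$$
The set $\Rig$ of guarantees consists of (PC) and of the clauses stating that two convertible rigid terms have convertible components if they have the same shape, and yield $\bot$ otherwise. When components are compared, the two bound variables are given the same name.

A calculus is \emph{regular} if $\rw$ is confluent on all terms and all its LHS are flexible. It is \emph{standard} if, in addition, its LHS are algebraic patterns.
\end{definition}

The standard calculi are those of \cite{bla20} in which the constants have no rules. We recall that $\rw$ is confluent when the rules are \emph{orthogonal}, meaning here that their LHS are algebraic, linear and do not overlap \cite{kor93}.

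\begin{lemma}\label{lem-reg}
A regular calculus satisfies $\Rig$. If no RHS contains a sort, it also satisfies (SC).
\end{lemma}

\begin{proof}
Redexes are flexible, so a rigid term can only be reduced inside its components. Hence confluence gives $\Rig$.

If no RHS contains a sort, reduction creates no sort. By confluence and Lemma~\ref{lem-basic}(b), no typable term is then convertible to $\Box$. An induction on $\G\vdash t:T$ now shows that $t$ contains no sort if $T\ne\Box$, and that $t$ is a kind whose domains contain no sort if $T=\Box$. Thus no reduct of a term of type $\star$ contains a sort, whereas every reduct of a kind does.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An exact subject-reduction criterion}\label{sec-crit}

As in \cite{bla20}, we turn the variables of the LHS into symbols and its typability constraints into closed equations. We then close these equations under the guarantees. We show that the result can be mapped into every typable instance of the LHS, and that it is itself realized by an extension. The first fact gives soundness and the second gives completeness.

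\subsection{Saturation of closed equations}

\begin{definition}[Saturation]
A \emph{presentation} $M$ is a finite set of new symbols, each with a closed type and a sort, together with a finite set of equations between closed terms.

Given a set $\cH$ of guarantees, the \emph{derivable} judgments $t\approx u$, $\D\Vdash t:A$ and $\bot$ are defined by simultaneous induction, over the symbols of $\Lambda$ and $M$, by:
\begin{itemize}\itemsep=0mm
\item the rules making $\approx$ a congruence that contains $\beta$-reduction, the instances of $\cR$ and the equations of $M$;
\item the rules of Figure~\ref{fig-typ} and the instances of $\cH$, with $\approx$ and $\Vdash$ in place of $\simeq$ and $\vdash$.
\end{itemize}
\end{definition}

Since $\approx$ is a congruence containing $\beta$-reduction, it is stable by substitution.

\begin{definition}[Interpretation]
Let $\G$ be a valid environment of an extension $\Lambda'$. An \emph{interpretation} of $M$ in $(\Lambda',\G)$ is a map $\rho$ from the new symbols to terms of $\Lambda'$, extended to all terms without capture, such that $\G\vdash'k\rho:\Theta_k\rho$ for every new symbol $k$, and $a\rho\simeq'b\rho$ for every equation $a=b$ of $M$.
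\end{definition}

The next lemma extends the main induction of \cite{bla20} to guarantees.

\begin{lemma}\label{lem-int}
Let $\rho$ be an interpretation of $M$ in $(\Lambda',\G)$, where $\Lambda'$ satisfies $\cH$. Then $\bot$ is not derivable. For judgments that mention no variable of $\G$, $t\approx u$ implies $t\rho\simeq'u\rho$, and $\D\Vdash t:A$ implies $\G,\D\rho\vdash't\rho:A\rho$.
\end{lemma}

\begin{proof}
The deduction rules are invariant under permutations of variables. So we may assume that no variable of $\G$ occurs in the derivation. Then $\rho$ commutes with the binders and substitutions that occur in it, and we proceed by induction on the derivation.

The case (ax) holds because $\G$ is valid. The case (fun) holds by weakening for a symbol of $\cF$, and by assumption for a new symbol. The equations of $M$ hold by assumption. The clauses of $\cH$ contain no new symbol, so an instance with environment $\D$ is mapped to an instance with environment $\G,\D\rho$. The premises of the latter hold by induction hypothesis. Hence its conclusion holds, and in particular it is not $\bot$. Every other rule is mapped to an instance of the same rule in $\Lambda'$.
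\end{proof}

\subsection{Inference of typability constraints}

To each rule variable $X$ of a pattern $l$ we associate a new symbol, also written $X$. For a meta-term $m$, let $m^\circ$ be the term obtained by replacing every $X[t_1,\ldots,t_n]$ by $X\,t_1^\circ\ldots t_n^\circ$. We build a presentation by three operations, each relative to an environment $\D$:
\begin{itemize}\itemsep=0mm
\item \emph{creating an object} $k:T$ over $\D$ adds a symbol $k$ of type $\Pi\D,T$ and sort $\star$;
\item \emph{creating a family} $k$ over $\D$ adds a symbol $k$ of type $\Pi\D,\star$ and sort $\Box$;
\item \emph{asserting} $U=U'$ over $\D$ adds the equation $\lambda\D,U=\lambda\D,U'$, so that $U\approx U'$.
\end{itemize}

\begin{definition}[Typability constraints]
For a pattern $l$, run the procedure $\Infer$ of Figure~\ref{fig-inf} on $l$, starting with the empty environment and the empty presentation. We write $T_l$ for the term that it returns and $M_l$ for the presentation that it builds.
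\end{definition}

\begin{figure}[ht]
\caption{Constraint inference, where $\vec y$ lists the variables of $\D$, and $a,b,x$ are fresh\label{fig-inf}}
\begin{enumerate}[1.]\itemsep=1mm
\item $\Infer(\D,h)$ returns $\Theta_h$ if $h$ is a symbol, and the type of $h$ in $\D$ if $h$ is a variable.
\item $\Infer(\D,q\,p)$ first computes $U=\Infer(\D,q)$. If $U$ is not a product, it creates a family $a$ over $\D$ and a family $b$ over $\D,x:a\vec y$, asserts $U=\Pi x:a\vec y,b\vec yx$ over $\D$, and replaces $U$ by this product. Now $U=\Pi x:A,B$. It calls $\Chk(\D,p,A)$ and returns $B\{x\mapsto p^\circ\}$.
\item $\Chk(\D,X[\vec y],T)$ creates the object $X:T$ over $\D$ if $X$ is met for the first time. Otherwise $\D$ is empty, and it asserts $\Theta_X=T$.
\item $\Chk(\D,(\lambda x:Y[\vec y],p),T)$ creates the family $Y$ over $\D$ and a family $b$ over $\D'=\D,x:Y\vec y$. It asserts $T=\Pi x:Y\vec y,b\vec yx$ over $\D$ and calls $\Chk(\D',p,b\vec yx)$.
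\item $\Chk(\D,h\,\vec p,T)$ asserts $\Infer(\D,h\,\vec p)=T$ over $\D$.
\end{enumerate}
\end{figure}

No family is created when $l$ is algebraic.

\begin{example}
For the LHS of Example~\ref{ex-tail}, $M_l$ has the symbols $X:N$, $Z:R$, $Y:N$ and $W:VY$, and the single equation $V(\suc Y)=V(\suc X)$. We have $T_l=VX$.
\end{example}

\begin{lemma}[Correctness]\label{lem-corr}
During the run, the following properties hold for the presentation built so far, with $\cH=\emptyset$.
\begin{enumerate}[(a)]\itemsep=0mm
\item At each call, $\D$ is valid and each of its types has type $\star$. At each call of $\Chk$, $\D\Vdash T:\star$.
\item Each new symbol $k$ satisfies $\Vdash\Theta_k:\Sigma_k$.
\item When $\Infer(\D,q)$ returns $U$, we have $\D\Vdash q^\circ:U$. When $\Chk(\D,p,T)$ returns, we have $\D\Vdash p^\circ:T$.
\item In clause 2, if $U$ is not a product, then $\D\Vdash U:\star$.
\end{enumerate}
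In particular, $\Vdash l^\circ:T_l$.
\end{lemma}

\begin{proof}
By induction on the run. Property (b) follows from (a) by (prod). So a new symbol, applied to the variables over which it was created, has the type $T$ or $\star$ that was intended for it.

In clause 2, $q^\circ$ is not a kind, so $\D\Vdash U:s$ for some $s$. A term $p^\circ$ is never a sort or a product. Hence $U$ can be a kind only if the head of $q$ is a symbol whose type is a kind. In that case $U$ is a product, by the arity condition of Definition~\ref{def-pat}. So, if $U$ is not a product, then $s=\star$ by Lemma~\ref{lem-basic}(c), which is (d). In both cases we get $\D\Vdash q^\circ:\Pi x:A,B$, using the asserted equation if there is one. Inversion gives $\D\Vdash A:\star$ for the call of $\Chk$, and (app) gives (c).

Clause 1 is immediate. Clauses 3 to 5 follow by (conv) from the asserted equations, after (abs) in clause 4.
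\end{proof}

\begin{lemma}[Completeness]\label{lem-compl}
Let $\Lambda'$ be an extension that satisfies (PC), and also (SC) unless $l$ is algebraic. If $\G\vdash'l\sigma:A$, then there is an interpretation $\rho$ of $M_l$ in $(\Lambda',\G)$ such that $A\simeq'T_l\rho$, and $m^\circ\rho\rw_\beta^*m\sigma$ for every meta-term $m$ over $\cF$ whose rule variables occur in $l$.
\end{lemma}

\begin{proof}
Choose the bound variables of the run outside $\G$, and let $t_X=X[\vec y]\sigma$. We extend $\rho$ along the run, so that it always interprets the current presentation and:
\begin{enumerate}[(i)]\itemsep=0mm
\item $X\rho=\lambda\D\rho,t_X$ if the rule variable $X$ was created over $\D$;
\item at a call $\Infer(\D,q)$, the term $q\sigma$ is typable in $\G,\D\rho$;
\item at a call $\Chk(\D,p,T)$, we have $\G,\D\rho\vdash'p\sigma:T\rho$.
\end{enumerate}
By (i), $m^\circ\rho\rw_\beta^*m\sigma$ as soon as the rule variables of $m$ have been created. By Lemma~\ref{lem-int}, all the judgments of Lemma~\ref{lem-corr} can be transported along $\rho$. Since $\beta$-reduction preserves typing in $\Lambda'$, it follows that
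\begin{equation}\label{eq-ret}
\G,\D\rho\vdash'q\sigma:U\rho\quad\text{when $\Infer(\D,q)$ returns $U$.}
\end{equation}
Suppose that a symbol $k$ of type $\Pi\D,B$ is created and that $\G,\D\rho\vdash't:B\rho$. By (abs), we may then put $k\rho=\lambda\D\rho,t$, and we get $(k\vec y)\rho\rw_\beta^*t$. We say that we \emph{interpret $k$ by $t$}. Clause 1 requires nothing. In the other clauses, typing is in $\G,\D\rho$, extended with $x$ where needed.

\begin{itemize}
\item Clause 2. By inversion, $q\sigma:\Pi x:A_0,B_0$ and $p\sigma:A_0$, where $A_0:\star$ and $B_0:s$. This gives (ii) for $q$. By (\ref{eq-ret}) and uniqueness of types, $U\rho\simeq'\Pi x:A_0,B_0$.

If $U=\Pi x:A,B$, then $A\rho\simeq'A_0$ by (PC). Otherwise $U\rho:\star$ by Lemma~\ref{lem-corr}(d), so $s=\star$ by (SC). We then interpret $a$ by $A_0$ and, after converting the type of $x$, we interpret $b$ by $B_0$. The asserted equation holds, and again $A\rho\simeq'A_0$. In both cases, (conv) gives (iii) for $p$.

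\item Clause 3. At the first occurrence, we interpret $X$ by $t_X$, which is possible by (iii). At a later one, $t_X$ has the types $\Theta_X\rho$ and $T\rho$ in $\G$, so these are convertible.

\item Clause 4. By inversion, $t_Y:\star$ and $T\rho\simeq'\Pi x:t_Y,B_0$, where $p\sigma:B_0$ and $B_0:s$. Since $T\rho:\star$, (SC) gives $s=\star$. We interpret $Y$ by $t_Y$ and, after converting the type of $x$, we interpret $b$ by $B_0$. The asserted equation holds, and (conv) gives (iii) for $p$.

\item Clause 5. Property (iii) gives (ii). The asserted equation holds by (iii), (\ref{eq-ret}) and uniqueness of types.
\end{itemize}
At the end of the run, (\ref{eq-ret}) and uniqueness of types give $A\simeq'T_l\rho$. We have used (SC) only where a family is created.
\end{proof}

\subsection{Type-checking modulo saturated constraints}

\begin{definition}[Accepted rule]
Let $l\rw r$ be a rule whose LHS is a pattern. A set $\cH$ of guarantees is \emph{suitable} for $l$ if it contains (PC), and also (SC) unless $l$ is algebraic. The rule is \emph{accepted under $\cH$} if $\bot$ or $\Vdash r^\circ:T_l$ is derivable from $M_l$ and $\cH$.

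An extension of $\Lambda$ is \emph{generic} for $l$ and $\cH$ if its new symbols are those of $M_l$ and its conversion relation is $\approx$.
\end{definition}

When $\Lambda$ is finite and $\cH$ is recursively enumerable, acceptance is semi-decidable. Note also that, by Lemma~\ref{lem-corr}(b), the symbols of $M_l$ meet the requirement $\vdash\Theta_k:\Sigma_k$ under any set of rules that contains $\cR$ and validates the equations of $M_l$.

\begin{lemma}\label{lem-gen}
\begin{enumerate}[(a)]\itemsep=0mm
\item If $l\rw r$ is not accepted under $\cH$, then every generic extension satisfies $\cH$, and $l\rw r$ does not preserve typing in it.
\item Let $\Lambda'$ be an extension whose new symbols are those of $M_l$. If $\Lambda'$ satisfies $\cH$ and the equations of $M_l$, and its rewriting steps are included in $\approx$, then $\Lambda'$ is generic. In this case, $l\rw r$ is accepted if and only if $\vdash'r^\circ:T_l$.
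\end{enumerate}
\end{lemma}

\begin{proof}
No guarantee concludes a typing judgment, so the typing relation of a generic extension is $\Vdash$.

(a) The derivable judgments are closed under $\cH$ and do not include $\bot$. So a generic extension satisfies $\cH$. The valuation $X\mapsto(\vec x).X\vec x$ sends $l$ to $l^\circ$ and $r$ to $r^\circ$. The former has type $T_l$ by Lemma~\ref{lem-corr}, and the latter does not.

(b) By induction, every derivable judgment holds in $\Lambda'$. Thus $\bot$ is not derivable and ${\approx}\subseteq{\simeq'}$. The converse inclusion holds by assumption.
\end{proof}

\begin{theorem}[Exact criterion]\label{thm-main}
Let $l\rw r$ be a rule whose LHS is a pattern, and let $\cH$ be suitable for $l$. The following statements are equivalent:
\begin{enumerate}[(1)]\itemsep=0mm
\item $l\rw r$ is accepted under $\cH$;
\item $l\rw r$ preserves typing in every extension of $\Lambda$ that satisfies $\cH$;
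\item $l\rw r$ preserves typing in every extension of $\Lambda$ that satisfies $\cH$ and whose new rules preserve typing.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Let $\Lambda'$ satisfy $\cH$ and let $\G\vdash'l\sigma:A$. Take the interpretation $\rho$ given by Lemma~\ref{lem-compl}. By Lemma~\ref{lem-int}, $\bot$ is not derivable. Therefore $\Vdash r^\circ:T_l$, and the same lemma gives $\G\vdash'r^\circ\rho:T_l\rho$. As $r^\circ\rho\rw_\beta^*r\sigma$, Lemma~\ref{lem-pc} gives $\G\vdash'r\sigma:T_l\rho$. Finally, $T_l\rho\simeq'A$, and $A$ has a sort because $l\sigma$ is not a kind. Hence $\G\vdash'r\sigma:A$.

(2)$\Rightarrow$(3) is immediate.

(3)$\Rightarrow$(1). Suppose that the rule is not accepted. Add to $\Lambda$ the symbols of $M_l$ and the rules
$$(\lambda x:\Box,a)\,\star\rw b\qquad\text{for all closed terms $a\approx b$.}$$
Their LHS are not typable, so they preserve typing. The resulting conversion is included in $\approx$. It contains all the closed pairs of $\approx$, hence all of $\approx$, since free variables can be abstracted and then supplied again as arguments. So this extension is generic, and Lemma~\ref{lem-gen}(a) contradicts (3).
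\end{proof}

\begin{remark}
The preservation theorem of \cite{bla20} is a case of (1)$\Rightarrow$(2). There, $\Lambda$ is confluent, $l$ is algebraic, and each variable $y$ of $l$ gets an unknown type $\widehat y$. The constraints $\cD$ of $l$ are simplified into a set $\cE$ such that every solution of $\cD$ in $\Lambda$ is a solution of $\cE$. Let $\cH$ consist of (PC) and of the clauses $\cD\Rightarrow e$ for $e\in\cE$, with variables read as rule variables. Then $\Lambda$ satisfies $\cH$. Replacing each $\widehat y$ by the type of $y$ in $M_l$ turns the equations of $\cD$ into identities or equations of $M_l$, so those of $\cE$ become derivable. The same replacement therefore maps a typing derivation of the RHS modulo $\cE$ to a derivation of $\Vdash r^\circ:T_l$.
\end{remark}

\begin{example}\label{ex-ho}
Consider the encoding of simple types given by $\tau(\fs{arr}\,A\,B)\rw\tau A\to\tau B$, with $\fs{lam}:\Pi a\,b,(\tau a\to\tau b)\to\tau(\fs{arr}\,a\,b)$ and $\fs{app}:\Pi a\,b,\tau(\fs{arr}\,a\,b)\to\tau a\to\tau b$, and the rule
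$$\fs{app}~A~B~(\fs{lam}~A'~B'~(\lambda x:Y,F[x]))~Z\rw F[Z].$$
We get $F:\Pi x:Y,bx$ and $Z:\tau A$, with the equations $\tau A'\to\tau B'=\Pi x:Y,bx$ and $\tau(\fs{arr}\,A'B')=\tau(\fs{arr}\,A\,B)$. By (PC), $Y\approx\tau A'\approx\tau A$ and $bx\approx\tau B'\approx\tau B$. So $\Vdash F\,Z:\tau B$, and the rule is accepted.
\end{example}

\subsection{Confluent extensions}

The extension built for Theorem~\ref{thm-main} need not be confluent. Confluence could thus make more rules safe. We show that $\Rig$ accounts for all of them.

\begin{theorem}\label{thm-conf}
Assume that the LHS of $\cR$ are flexible. Let $l\rw r$ be a rule whose LHS is a pattern, and let $\cH\cup\Rig$ be suitable for $l$. Then $l\rw r$ preserves typing in every regular extension satisfying $\cH$ if and only if it is accepted under $\cH\cup\Rig$.
\end{theorem}

\begin{proof}
Acceptance is sufficient by Theorem~\ref{thm-main} and Lemma~\ref{lem-reg}. Suppose that the rule is not accepted. By Lemma~\ref{lem-gen}(a), it is enough to build a regular generic extension. Add to $\Lambda$ the symbols of $M_l$ and all the rules
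$$t\rw u\qquad\text{such that $t$ is flexible, $t\approx u$ and $\FV(u)\subseteq\FV(t)$,}$$
where free variables are read as rule variables of arity $0$. Every step is included in $\approx$. We show that $t\approx u$ implies that $t$ and $u$ have a common reduct. The extension is then both generic and confluent.

First, let $\theta$ map some variables to $\star$. We claim that $u\approx u\theta$ implies $u\rw^*u\theta$, by induction on $u$. If $u$ is flexible, then $u\rw u\theta$ is one of the rules. If $u$ is rigid, so is $u\theta$. As $\bot$ is not derivable, they have the same shape, and $\Rig$ gives $v\approx v\theta$ for each component $v$ of $u$. We conclude by induction hypothesis.

Now let $t\approx u$, and proceed by induction on the size of $t$. If both terms are rigid, they have the same shape and equivalent components, to which the induction hypothesis applies. Otherwise one of them is flexible, say $t$. Let $\theta$ map $\FV(u)\setminus\FV(t)$ to $\star$. Then $t=t\theta\approx u\theta$, so $t\rw u\theta$. Moreover $u\approx u\theta$, so $u\rw^*u\theta$ by the claim.
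\end{proof}

In particular, no simplification procedure that is sound for all regular extensions can accept more algebraic rules than saturation under $\Rig$.

\begin{example}
Let $\fs{Eq}:N\to N\to\star$, $\fs{refl}:\Pi y:N,\fs{Eq}\,y\,y$ and $\suc$ be constants. Let $h:N\to N$ and $k:\Pi x\,y\,z,\fs{Eq}\,(hx)\,(\suc y)\to\fs{Eq}\,(hx)\,(\suc z)\to\fs{Eq}\,y\,z$. For the rule
$$k~X~Y~Z~(\fs{refl}~U)~(\fs{refl}~U')\rw\fs{refl}~Y,$$
the simplification rules listed in \cite{bla20} stop at $U=hX$, $U=\suc Y$, $U'=hX$ and $U'=\suc Z$. Saturation goes on to $\suc Y\approx\suc Z$ and $Y\approx Z$, and the rule is accepted.
\end{example}

Lemma~\ref{lem-gen}(b) shows how to certify a rejection. It suffices to orient derivable equations into a regular extension that validates $M_l$, and to check that the RHS is ill typed there.

\begin{example}
If $V$ and $\suc$ are constants, then $\Rig$ gives $Y\approx X$ in Example~\ref{ex-tail}, so the rule for $\fs{tail}$ is accepted. If $V$ is not a constant, the closed rule $V(\suc Y)\rw V(\suc X)$ yields an orthogonal generic extension. There, $W$ does not have type $VX$. So the rule is rejected, and this extension is a counterexample.
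\end{example}

\subsection{First-order constraints}

The rules added for Theorem~\ref{thm-conf} need not be algebraic, nor preserve typing. We now obtain these properties for constructor systems when the constraints are first-order.

\begin{definition}[First-order problem]\label{def-fo}
Let $\cF_0\subseteq\cF$. Give each $f\in\cF_0$ an arity, at most the number of leading products of $\Theta_f$. First-order \emph{objects} and \emph{types} are defined by
$$o::=X\mid f\,o_1\ldots o_n\qquad\qquad A::=F\,o_1\ldots o_n\mid A\to A$$
where $f,F\in\cF_0$ have arity $n$, $\Sigma_f=\star$ and $\Sigma_F=\Box$.

Let $\Lambda$ be standard and $l$ algebraic. The pair $(\Lambda,l)$ is \emph{first-order} if the LHS of $\cR$ are linear, all their symbols except the head are constants, and, for some $\cF_0$:
\begin{itemize}\itemsep=0mm
\item every rule of $\cR$ whose head is in $\cF_0$ relates two first-order objects or two first-order types;
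\item every equation of $M_l$ relates two first-order types.
\end{itemize}
\end{definition}

The RHS of the other rules, the types of the variables of $l$, and $r$ itself are unrestricted. The definition covers Example~\ref{ex-tail} and the algebraic version of Example~\ref{ex-ho}, when the constructors are declared constant.

\begin{theorem}\label{thm-fo}
Let $(\Lambda,l)$ be first-order. Then $l\rw r$ preserves typing in every standard extension if and only if it is accepted under $\Rig$.

If it is not accepted, it fails in a standard extension whose new rules are closed. These rules can be chosen to preserve typing, provided that the rules of $\cR$ whose head is in $\cF_0$ are accepted under $\Rig$.
\end{theorem}

The new rules will overlap with $\cR$ and need not terminate. We prove confluence by a simulation argument.

\begin{lemma}\label{lem-mod}
Let $\to_S$ be a confluent relation, $\to_D$ a relation, and $\sim$ an equivalence containing $\to_D$. The union $\to$ of $\to_S$ and $\to_D$ is confluent if:
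\begin{enumerate}[(i)]\itemsep=0mm
\item any two $\sim$-equivalent elements have a common reduct for $\to$;
\item whenever $v\sim t_i\to_S^*u_i$ for $i=1,2$, there are $v',w_1,w_2$ such that $v\to_D^*v'$ and $v'\to_S^*w_i\sim u_i$ for $i=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P\rhd Q$ if some element of the class $P$ reduces by $\to_S^*$ to some element of the class $Q$. By (ii) and the confluence of $\to_S$, the relation $\rhd$ has the diamond property. So, if $u_1$ and $u_2$ are $\to$-reducts of the same element, their classes have a common $\rhd$-reduct $Q$. By (ii) again, a $\rhd$-step can be performed by $\to^*$ from any element of its source. Hence $u_1$ and $u_2$ reduce to elements of $Q$, and (i) concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-fo}]
Acceptance is sufficient by Theorem~\ref{thm-conf}. Suppose that the rule is not accepted. We have seen that a generic extension exists. It satisfies $\Rig$, and its relations are $\approx$ and $\Vdash$.

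\medskip\noindent\emph{Ground terms.}
Call \emph{ground} a first-order object or type in which $X$ ranges over the symbols of $M_l$, taken with arity $0$. Its components are its arguments, or the two sides of the arrow. As arities are fixed, every ground subterm and every redex of a ground term is reached by taking components repeatedly. We use a set $\cG$ of ground terms and an equivalence ${\equiv}\subseteq{\approx}$ on $\cG$ such that:
\begin{enumerate}[(a)]\itemsep=0mm
\item the components of $g\in\cG$ are in $\cG$, and replacing one of them by a $\equiv$-equivalent term gives a term $g'\equiv g$;
\item if $g\in\cG$ reduces to $g'$ by $\cR$, then $g\equiv g'$;
\item if $g\equiv g'$ are both rigid, they have the same shape and $\equiv$-equivalent components;
\item the equations of $M_l$ are included in $\equiv$.
\end{enumerate}
In general, we take for $\cG$ all the ground terms. We let $g\equiv g'$ if $g\approx g'$ and both are objects or both are types. Properties (a) to (d) follow from Definition~\ref{def-fo} and $\Rig$.

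If the rules whose head is in $\cF_0$ are accepted, we make a finer choice. For $f:\Pi x_1:T_1,\ldots,\Pi x_n:T_n,U$ of arity $n$, put $\ty(f\vec o)=U\{\vec x\mapsto\vec o\}$. Put also $\ty(A\to B)=\star$. Define $\cG$ inductively:
\begin{itemize}\itemsep=0mm
\item $f\vec o\in\cG$ if $o_i\in\cG$ and $\ty(o_i)\approx T_i\{\vec x\mapsto\vec o\}$ for all $i$;
\item $(A\to B)\in\cG$ if $A,B\in\cG$ and $\ty(A)\approx\ty(B)\approx\star$.
\end{itemize}
For every valid $\D$, a ground term $g$ is typable in $\D$ if and only if $g\in\cG$, and then $\D\Vdash g:\ty(g)$. This is proved by induction on $g$, using inversion, uniqueness of types, (PC), and the fact that a ground term is not a kind. We now add the condition $\ty(g)\approx\ty(g')$ to the definition of $g\equiv g'$.

Properties (a) and (c) hold because $\approx$-equivalent arguments give $\approx$-equivalent instances of the $T_i$ and of $U$. Property (b) holds at the root by Theorem~\ref{thm-main}, applied to the rule used and to the generic extension, and below the root by (a). Property (d) holds because both sides of an equation have a sort by Lemma~\ref{lem-corr} and are not kinds, so that they have type $\star$.

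\medskip\noindent\emph{The extension.}
Add to $\Lambda$ the symbols of $M_l$ and the set $\cD$ of rules $g\rw g'$ such that $g\equiv g'$ and $g$ is flexible. Their LHS are closed algebraic patterns. We apply Lemma~\ref{lem-mod}, with $\beta\cR$-reduction as $\to_S$ and $\cD$-reduction as $\to_D$.

Let $t\sim u$ if $t=K[g_1,\ldots,g_m]$ and $u=K[g'_1,\ldots,g'_m]$ for some context $K$, with $g_i\equiv g'_i$. By (a), if one of $t,u$ has a subterm in $\cG$ at a position of $K$, the other has a $\equiv$-equivalent subterm there. So the holes can always be placed at the maximal subterms belonging to $\cG$, and $\sim$ is an equivalence. It contains $\to_D$.

Two terms $g\equiv g'$ are joinable by $\cD$. If one is flexible, it rewrites to the other. Otherwise we use (c) and induction on the size. This proves condition (i).

\medskip\noindent\emph{Simulation.}
Every $g\in\cG$ is said to be \emph{$0$-exposed}. It is \emph{$(k+1)$-exposed} if either no term $g'\equiv g$ is rigid, or $g$ is rigid and its components are $k$-exposed. By induction on $k$, a $(k+1)$-exposed term is $k$-exposed, and every $g\in\cG$ reduces by $\cD$ to a $k$-exposed term $g'\equiv g$. Write $t\sqsubseteq_kv$ if $t=K[\vec g]$ and $v=K[\vec g\,']$, where $g_i\equiv g'_i$ and each $g'_i$ is $k$-exposed. Ground terms are closed, so substituting $\sqsubseteq_k$-related terms in $\sqsubseteq_k$-related terms preserves $\sqsubseteq_k$.

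We claim that, for every step $t\to_Su$, there is a number $d$ such that $t\sqsubseteq_{k+d}v$ implies $v\to_S^*w$ and $u\sqsubseteq_kw$ for some $w$. We take $d=0$ for a $\beta$-step, and the depth of the LHS for an $\cR$-step. If the redex lies within some $g_i$, we take $w=v$, by (b). Otherwise there are two cases.
\begin{itemize}
\item The step is a $\beta$-step. No ground term is an abstraction, so $v$ has a $\beta$-redex at the same position, and we contract it.
\item The redex is $(f\,p_1\ldots p_n)\sigma$. None of the terms $(f\,p_1\ldots p_j)\sigma$ with $j<n$ is ground. So $v$ has a subterm $f\,v_1\ldots v_n$ at this position, with $p_i\sigma\sqsubseteq_{k+d}v_i$.

Now let $c$ be a constant and $c\,t_1\ldots t_m\sqsubseteq_{e+1}z$. Then $z=c\,z_1\ldots z_m$ with $t_i\sqsubseteq_ez_i$. This is clear if no prefix $c\,t_1\ldots t_j$ fills a hole. If one does, its counterpart is $(e+1)$-exposed and equivalent to a rigid term. Hence it is rigid, and (c) applies.

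We apply this observation repeatedly along the $p_i$. As the LHS is linear, we obtain $v_i=p_i\sigma'$ for a valuation $\sigma'$ with $X\sigma\sqsubseteq_kX\sigma'$ for all $X$. So the same rule applies in $v$, and the contracta are related by $\sqsubseteq_k$.
\end{itemize}
To prove (ii), let $k$ be the sum of the numbers $d$ along the two reductions $t_i\to_S^*u_i$. Let $v'$ be obtained by reducing the maximal subterms of $v$ belonging to $\cG$ to $k$-exposed terms. Then $t_1\sqsubseteq_kv'$ and $t_2\sqsubseteq_kv'$, and the claim gives $w_1$ and $w_2$.

\medskip\noindent\emph{Conclusion.}
The extension is confluent, hence standard, so it satisfies $\Rig$. It satisfies the equations of $M_l$ by (d) and (i), and its steps are included in $\approx$. By Lemma~\ref{lem-gen}, it is generic and $l\rw r$ does not preserve typing in it. With the finer choice of $\equiv$, the two sides of a rule of $\cD$ are typable in every valid environment, with convertible types. So these rules preserve typing.
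\end{proof}

\subsection{Limits to decidability}

We finally show that semi-decidability cannot be improved, and that Theorem~\ref{thm-fo} does not extend to all standard calculi, whatever effective criterion is used. A calculus is \emph{normalizing} if every typable term has a normal form.

\begin{theorem}\label{thm-lim}
Take as input a finite standard calculus $\Lambda$, its set of constants, and a rule whose LHS is linear and algebraic.
\begin{enumerate}[(1)]\itemsep=0mm
\item Preservation of typing in all regular extensions is $\Sigma^0_1$-complete.
\item Preservation of typing is not semi-decidable for any of the following classes: $\Lambda$ alone, and its standard extensions that are finite, or normalizing, or both. This remains true if all the rules of the extensions are required to preserve typing.
\item Preservation of typing in all standard extensions is $\Pi^1_1$-complete.
\end{enumerate}
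\end{theorem}

\begin{proof}
All our calculi contain $N:\star$, the constants $0$, $\suc$, $\fs{Eq}$ and $\fs{refl}$ used above, and a constant $\fs c:N\to N\to N$. We write $\overline n$ for $\suc^n0$. Given terms $a,b$ of type $N$ in the environment $x:N$, their \emph{test rule} is
$$f~X~(\fs{refl}~Y)\rw f\qquad\text{where }f:\Pi x:N,\fs{Eq}\,a\,b\to\fs{Eq}\,0\,0.$$
In a regular extension, $f$ does not have type $\fs{Eq}\,0\,0$. So the test rule preserves typing if and only if its LHS has no typable instance. Equivalently, $a=b$ has no \emph{solution}, that is, no term $t$ of type $N$ in some environment such that $a\{x\mapsto t\}\simeq'b\{x\mapsto t\}$.

\medskip\noindent\emph{Counter machines.}
Take a deterministic two-counter machine with initial state $0$ and halting state $h$. Halting from empty counters is $\Sigma^0_1$-complete \cite{min67}. Write the transitions as $(i,u,w)\mapsto(j,u',w')$, where the counters are described by linear, non-overlapping patterns over $0$ and $\suc$. Let $\cR$ consist of $p(\suc Y)\rw Y$, of $q_h\,Y\,U\,W\rw0$ and $q'_h\,Y\,U\,W\rw0$, and, for each transition, of
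$$q_i\,(\suc Y)\,u\,w\rw\fs c~Y~(q_j\,Y\,u'\,w'),\qquad
q'_i\,(\suc Y)\,u\,w\rw\fs c~(\suc(pY))~(q'_j\,Y\,u'\,w').$$
All arguments and results have type $N$. These rules are orthogonal and preserve typing. They are structurally recursive on their first argument, so the calculus is normalizing by the General Schema \cite{bla05}. Put $a=q_0(\suc x)\,0\,0$ and $b=q'_0(\suc x)\,0\,0$.

\medskip\noindent\emph{Proof of (1).}
The upper bound follows from Theorem~\ref{thm-conf}. For the lower bound, declare $g:\Pi x:N,\fs{Eq}\,x\,(\suc x)\to\fs{Eq}\,a\,b$ and consider the rule $g\,X\,(\fs{refl}\,Y)\rw\fs{refl}\,(a\{x\mapsto X\})$. Saturation gives $Y\approx X\approx\suc X$. By Lemma~\ref{lem-gen}(b), the closed rules $Y\rw X$ and $X\rw\suc X$ yield an orthogonal generic extension. The rule is accepted if and only if $a\{x\mapsto X\}$ and $b\{x\mapsto X\}$ are convertible there.

If the machine halts in $n$ steps, both terms are convertible to $(\fs c\,X)^n\,0$. Otherwise every reduct of the first contains some $q_j$, and no reduct of the second does. So the rule is accepted if and only if the machine halts.

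\medskip\noindent\emph{Proof of (2).}
Consider the test rule of $a$ and $b$. If the machine halts in $n$ steps, then $\overline n$ is a solution in $\Lambda$ itself. Suppose that it runs forever through the configurations $(i_k,u_k,w_k)$, and that $t$ is a solution in a regular extension. By induction on $k$, the injectivity of $\fs c$ gives
$$q_{i_k}(\suc(p^kt))\,u_k\,w_k\simeq'q'_{i_k}(\suc(p^kt))\,u_k\,w_k\qquad\text{and}\qquad p^kt\simeq'\suc(p^{k+1}t).$$
Thus $t\simeq'\suc^k(p^kt)$ for all $k$. By confluence, a normal form of $t$ would begin with $\suc^k$ for all $k$, so $t$ has none. Hence, for $\Lambda$ alone and for the classes of normalizing extensions, the test rule preserves typing if and only if the machine does not halt.

For finite standard extensions, take instead $\cR=\{N\rw N\to N\}$. This rule is orthogonal and preserves typing. Every closed pure $\lambda$-term has type $N$ once its abstractions are annotated with $N$. Let $a$ and $b$ be two such terms. In a standard extension, rules can only be applied inside their annotations, and the same holds for their reducts. By confluence, $a\simeq'b$ if and only if the pure terms are $\beta$-convertible. So the test rule preserves typing if and only if they are not, which is not semi-decidable.

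\medskip\noindent\emph{Proof of (3).}
A counterexample can be taken countable. Indeed, starting from $\Lambda$ and one offending instance, it suffices to keep adding the symbols and rules needed to type the declarations and to join the peaks. Being a counterexample is an arithmetical property of a countable extension. So the problem is in $\Pi^1_1$.

For the lower bound, we use the fact that well-foundedness of primitive recursive trees $\mathcal T\subseteq\mathbb N^*$ is $\Pi^1_1$-complete \cite{rog67}. Keep the rule $N\rw N\to N$, and let $P:N\to N$ be a non-constant symbol without rules. For $\pi:\mathbb N\to\mathbb N$, consider the function that maps $n$ to $0$ if $(\pi(0),\ldots,\pi(n-1))\in\mathcal T$, and to $1$ otherwise. It is primitive recursive in $\pi$, uniformly. Its defining equations, with $P$ standing for $\pi$, are orthogonal rules for a symbol $\fs{test}$ and for auxiliary symbols, which match only on $0$ and $\suc$. Put $\omega=\lambda w:N,\lambda y:N,w\,w\,(\suc y)$ and $\Omega=\omega\,\omega$, and add
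\begin{align*}
\fs A\,X&\rw\fs c~(\fs c~(\Omega\,(PX))~(\fs{test}\,X))~(\fs A(\suc X)),\\
\fs B\,X&\rw\fs c~(\fs c~(\Omega\,0)~0)~(\fs B(\suc X)).
\end{align*}
We show that $\fs A0\simeq'\fs B0$ in some standard extension if and only if $\mathcal T$ has an infinite branch. The test rule of $\fs A0$ and $\fs B0$ then gives the reduction.

Suppose that $\fs A0\simeq'\fs B0$. By injectivity of $\fs c$, we have $\Omega(P\overline i)\simeq'\Omega\,0$ and $\fs{test}\,\overline i\simeq'0$ for all $i$. Up to annotations, the reducts of $\Omega$ belong to the grammar $O::=\omega\,\omega\mid\lambda y:N,O\,(\suc^ky)$. Since every LHS is headed by a symbol, each reduct of $\Omega\,t$ has the form $O\,t'$ with $t'\simeq'\suc^kt$ for some $k$. By confluence, $\suc^k(P\overline i)\simeq'\suc^m0$ for some $k$ and $m$. So $P\overline i$ is convertible to a numeral $\overline{\pi(i)}$. The equations $\fs{test}\,\overline i\simeq'0$ then say that $\pi$ is a branch of $\mathcal T$.

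Conversely, let $\pi$ be a branch. Let $\to_S$ be generated by $\beta$, $\cR$ and the rules $P\overline i\rw\overline{\pi(i)}$. It is confluent by orthogonality. Let $\to_D$ be generated by the rules $\fs A\overline i\rw\fs B\overline i$. It remains to prove that their union is confluent.

Let $E$ be the set of closed terms without $\fs A$ and $\fs B$ that are $S$-convertible to $\fs c\,(\Omega\,0)\,0$. It contains every $\fs c\,(\Omega(P\overline i))\,(\fs{test}\,\overline i)$, because $\Omega\,0\rw_\beta^*\Omega\,\overline n$ for all $n$. Let $\cG_i$ be the set of terms
$$\fs c\,e_1\,(\cdots(\fs c\,e_m\,(H\,\overline{i+m}))\cdots)\qquad\text{with $m\ge0$, $e_j\in E$ and $H\in\{\fs A,\fs B\}$.}$$
The sets $\cG_i$ are disjoint and closed under reduction. Two terms of $\cG_i$ are joinable: unfold them to the same length, apply $\to_D$ where needed, and join the $e_j$.

Let $t\sim u$ if $u$ is obtained from $t$ by replacing disjoint subterms, each belonging to some $\cG_i$, by terms of the same $\cG_i$. Inside a term of $\cG_i$, such subterms are tails, and replacing a tail gives a term of $\cG_i$ again. As in the previous proof, $\sim$ is therefore an equivalence. It contains $\to_D$ and satisfies condition (i) of Lemma~\ref{lem-mod}. No term of $\cG_i$ is an abstraction or matches a proper non-variable subterm of a LHS of $\to_S$, and these LHS are linear. So an $S$-step from $t$ either stays inside a replaced subterm, or can be performed in $u$ with a $\sim$-equivalent result. This gives condition (ii) with $v'=v$, and Lemma~\ref{lem-mod} concludes.
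\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Related works and conclusion}\label{sec-conclu}

Barbanera, Fern\'andez and Geuvers \cite{bfg97} studied subject-reduction for algebraic rules in the $\lambda$-cube, and isolated the role of product compatibility. Blanqui \cite{bla05} showed that a rule can preserve typing although its LHS is not typable.

Saillard \cite{sai15a} gave criteria that assume only product compatibility and allow abstractions in the LHS, using a bidirectional inference of constraints. Figure~\ref{fig-inf} is a variant of that idea. He also reformulated preservation of typing in a fixed calculus in terms of solutions of unification problems, and proved it undecidable. The requirement that a rule remain safe in the extensions satisfying product compatibility is his notion of a permanently well-typed rule \cite{sai15b}, which he states for finite contexts. Our constants are the static symbols of Dedukti \cite{dedukti}. Sufficient criteria for higher-order rules were later given by F\'erey \cite{fer21} for Dedukti, and by Leray, Gilbert, Tabareau and Winterhalter \cite{rewster} for Coq.

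The closest work is Blanqui's \cite{bla20}, implemented by Wu \cite{wu19}. We take from it the treatment of rule variables as symbols, type-checking modulo closed equations, and the soundness argument by substitution. Closing equations under congruence and injectivity is used for type-checking by Sj\"oberg and Weirich \cite{sw15}, and the existence of a least model is the classical property of Horn clauses. Our contribution is the converse of the soundness theorem, in particular the realization of this least model by confluent rewriting systems (Theorems~\ref{thm-conf} and~\ref{thm-fo}), together with the bounds of Theorem~\ref{thm-lim}. To our knowledge, no effective criterion had been proved complete before.

These results have limits. The extensions that we build may have infinitely many rules. By Theorem~\ref{thm-lim}, they cannot always be finite and standard, but we do not know whether finite extensions suffice in Theorem~\ref{thm-main}. We obtain extensions that are both confluent and type-preserving only in the first-order case. Finally, our patterns do not allow a rule variable to omit a bound variable, as in $\eta$-reduction. Handling such rules seems to require a strengthening lemma, whose usual proof relies on subject-reduction itself.

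\end{document}
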